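\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bourgain--Brezis inequalities without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all homogeneous semialgebraic Fourier constraints under which the Hardy--Littlewood--Sobolev inequality holds for~$p=1$. The anisotropy is arbitrary and there is no assumption on the rank. We then give necessary and sufficient conditions for~$L_1$ Sobolev inequalities for non-elliptic operators acting on scalar functions. This is done for all anisotropic systems on the plane, for all real homogeneous systems on~$\R^3$, and for the estimate~$\|\nabla^{m-2}u\|_{L_{d/(d-2)}}\lesssim\|P(D)u\|_{L_1}$ with one real operator of order~$m$ in any dimension. The last estimate holds exactly when~$d\in\{3,4\}$ and the projective characteristic variety is non-empty, non-singular, and has definite curvature.
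\end{abstract}

\section{Introduction}

\subsection{Classical theory}

Let~$A(D)$ be a homogeneous vectorial differential operator of order~$m$ with constant coefficients on~$\R^d$. A basic question in the theory that grew from the papers~\cite{BB03} and~\cite{BB07} of Bourgain and Brezis is when
\begin{equation}\label{Basic}
\|\nabla^{m-j}u\|_{L_{d/(d-j)}}\lesssim\|A(D)u\|_{L_1},\qquad u\in C_0^\infty.
\end{equation}
Here~$D=(2\pi i)^{-1}\partial$, so~$A(\xi)$ is the symbol, and the constant implied by~`$\lesssim$' does not depend on~$u$. Van Schaftingen~\cite{VS} settled the case~$j=1$. The operator must be injectively elliptic and \emph{cancelling}, which means that the images of the~$A(\xi)$,~$\xi\ne0$, have trivial intersection. In particular, a single scalar operator never works. For~$j\ge2$, ellipticity is not necessary, see Proposition~$5.4$ in~\cite{VS}. Rai\c{t}\u{a}~\cite{Raita} treated operators of constant rank, and pointed out that beyond this class only isolated examples are known and new methods are needed.

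Stolyarov found a general principle behind these estimates in~\cite{Sto22} and extended it to the anisotropic setting in~\cite{Sto26}. We use the notation of the latter paper. An anisotropy is a vector~$a$ with~$a_j>0$ and~$\sum_1^d a_j=d$. It generates the dilations~$\Dil_tx=(t^{a_1}x_1,\ldots,t^{a_d}x_d)$, and a function~$\Phi$ is homogeneous of order~$m$ if~$\Phi\circ\Dil_t=t^m\Phi$. The Riesz potential~$\I_\alpha$ is the Fourier multiplier with the symbol~$\rho^{-\alpha}$, where~$\rho$ is homogeneous of order one and equals one on the unit sphere. We always assume
\begin{equation}
\alpha\in(0,d),\qquad q=\frac{d}{d-\alpha}.
\end{equation}
Theorem~$1.4$ in~\cite{Sto26} concerns a closed translation and dilation invariant subspace~$\W\subset\Sw'(\R^d;\R^\ell)$ without vectorial delta measures. It says that~$\I_\alpha$ maps~$\W\cap L_1$ to the Besov space~$\dot B^{0,1}_q$, and hence to~$L_q$. Anisotropic inequalities for elliptic and constant rank operators follow.

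This principle says nothing about an operator such as the wave operator~$\Box$, since the functions~$\Box u$ are dense in~$\Sw'$. We will see that a curved characteristic set is nevertheless a source of cancellation.

\subsection{Statement of the results}

We start with Fourier constraints. Let a linear subspace~$\Omega(\xi)\subset\Co^l$ be given for each~$\xi\ne0$, with~$\Omega(\Dil_t\xi)=\Omega(\xi)$. Set
\begin{equation}
W_1^\Omega=\{f\in L_1(\R^d;\Co^l)\mid \hat f(\xi)\in\Omega(\xi)\text{ for all }\xi\neq0\}.
\end{equation}
We call~$\Omega$ \emph{semialgebraic} if the set~$\{(\xi,v)\mid v\in\Omega(\xi)\}$ is semialgebraic. Neither continuity nor constant dimension is required. The main example is the image of the symbol of an arbitrary homogeneous matrix operator.

\begin{Th}\label{ThConstraints}
Let~$\Omega$ be semialgebraic. The inequality
\begin{equation}\label{HLS}
\|\I_\alpha f\|_{L_q}\lesssim\|f\|_{L_1},\qquad f\in W_1^\Omega,
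\end{equation}
holds if and only if
\begin{equation}\label{Cancel}
\bigcap_{\xi\notin E}\Omega(\xi)=\{0\}\quad\text{for every finite union~$E$ of hyperplanes through the origin.}
\end{equation}
In this case~$L_q$ may be replaced with~$\dot B_q^{0,1}$ or with the Lorentz space~$L_{q,1}$.
\end{Th}

For continuous~$\Omega$, condition~\eqref{Cancel} is the usual cancellation. In general it is stronger: the operator~$\partial_1\partial_2$ is cancelling and violates~\eqref{Cancel}.

From now on,~$u\in C_0^\infty(\R^d)$ is scalar and~$P=(P_1,\ldots,P_l)$ is a non-zero collection of polynomials homogeneous of order~$m$.

\begin{Cor}\label{CorScalar}
The inequality
\begin{equation}\label{HLSP}
\|\I_\alpha[P(D)u]\|_{L_q}\lesssim\|P(D)u\|_{L_1}
\end{equation}
fails if and only if all the~$P_j$ are constant multiples of one polynomial whose real zeros lie in finitely many hyperplanes through the origin.
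\end{Cor}

For example,~\eqref{HLSP} holds for~$\Box$ whenever~$d\ge3$. By duality, for every~$\varphi\in\Sw(\R^d)$ the equation~$\Box Y=\Box\varphi$ has a solution with~$\|Y\|_{L_\infty}\lesssim\|\nabla\varphi\|_{L_d}$.

To estimate~$u$ itself, one also has to divide by a vanishing symbol. The next two theorems concern~\eqref{Basic} with~$j=2$, in the isotropic setting. We say that a zero~$\xi\ne0$ of a real homogeneous polynomial~$P$ is \emph{convex} if~$\nabla P(\xi)\ne0$ and the Hessian of~$P$ at~$\xi$ is definite on the orthogonal complement of~$\xi$ and~$\nabla P(\xi)$. All zeros in this paper are real.

\begin{Th}\label{ThSingle}
Let~$d\ge3$ and let~$P$ be a real homogeneous polynomial of degree~$m\ge2$. The inequality
\begin{equation}\label{Second}
\|\nabla^{m-2}u\|_{L_{d/(d-2)}}\lesssim\|P(D)u\|_{L_1}
\end{equation}
holds if and only if~$d\in\{3,4\}$, the polynomial~$P$ has a zero outside the origin, and all such zeros are convex.
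\end{Th}

Thus, among real quadratic forms, exactly the wave operators on~$\R^3$ and~$\R^4$ obey the Sobolev inequality at~$p=1$:
\begin{equation}\label{Wave}
\|u\|_{L_3(\R^3)}\lesssim\|\Box u\|_{L_1(\R^3)},\qquad \|u\|_{L_2(\R^4)}\lesssim\|\Box u\|_{L_1(\R^4)}.
\end{equation}
For Sobolev inequalities for second order operators with~$p>1$, see~\cite{KRS}. In dimension three,~$j=2$ is the only case of~\eqref{Basic} with a finite exponent that is not covered by~\cite{VS}. Here we can treat systems as well.

\begin{Th}\label{ThSpace}
Let~$d=3$ and let~$P_1,\ldots,P_l$ be real homogeneous polynomials of degree~$m\ge2$. Then~\eqref{Second} holds if and only if
\begin{enumerate}
\item at each common zero~$\xi\ne0$, some~$\nabla P_j(\xi)$ is non-zero, and there is no~$\zeta$ linearly independent of~$\xi$ such that~$P(\xi+s\zeta)=O(s^3)$ as~$s\to0$;
\item the~$P_j$ are not all constant multiples of one elliptic polynomial.
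\end{enumerate}
\end{Th}

On the plane we allow any anisotropy, complex coefficients, and any operator on the left hand side. The orbit~$\{\Dil_t\xi\}_{t>0}$ of a point~$\xi\in\R^2\setminus\{0\}$ is a ray if~$a_1=a_2$ or~$\xi_1\xi_2=0$. Otherwise, we call~$\xi$ \emph{curved}. Let~$\ord_\xi$ denote the order of vanishing at~$\xi$, with~$\ord_\xi P=\min_j\ord_\xi P_j$.

\begin{Th}\label{ThPlane}
Let~$d=2$ and let~$Q\neq0$ be a polynomial homogeneous of order~$m-\alpha$. The inequality
\begin{equation}\label{QP}
\|Q(D)u\|_{L_q}\lesssim\|P(D)u\|_{L_1}
\end{equation}
holds if and only if
\begin{enumerate}
\item for each~$\xi\neq0$, the difference~$\ord_\xi P-\ord_\xi Q$ is at most~$1$ if~$\xi$ is curved and~$q\ge3$, and is at most~$0$ otherwise;
\item either two of the~$P_j$ are linearly independent, or~$P$ has a curved zero.
\end{enumerate}
\end{Th}

\begin{Cor}\label{CorSchr}
The inequality~$\|u\|_{L_{(n+2)/n}}\lesssim\|(i\partial_t+\Delta)u\|_{L_1}$ holds on~$\R^{1+n}$ if and only if~$n\le2$.
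\end{Cor}

Compare this with Appendix~B of~\cite{Sto26}, where the same norm is bounded by~$\|\partial_tu\|_{L_1}+\|\Delta u\|_{L_1}$ for all~$n$. The case~$n=2$ and the second inequality in~\eqref{Wave} have a one-line proof, given in Subsection~\ref{sProofs}, and may be folklore. It was observed by Goldberg and Schlag~\cite{GS} and Goldberg~\cite{Gol} that the vanishing of~$\hat f$ on a sphere improves the estimates for the Helmholtz equation. See~\cite{Sto18} for further results in this direction and~\cite{KMS} for bilinear~$L_1$ estimates with non-elliptic operators on the plane.

\subsection{Plan of the paper}

Section~\ref{S2} contains an extension of the main theorem of~\cite{Sto26} to spaces that need not be closed in~$\Sw'$. It yields the sufficiency in Theorem~\ref{ThConstraints}. Section~\ref{S3} collects three obstructions: atoms, wave packets, and waves that focus twice. Section~\ref{S4} is devoted to the estimate near the characteristic set. We assemble the proofs in Section~\ref{S5}.

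\section{Annihilators of slow decay}\label{S2}

Fix~$A>2$ such that~$A^{a_j}\ge2$ for all~$j$. Let~$p$ be the heat kernel at time one and let~$\HH_k$ be the convolution with~$A^{kd}p(\Dil_{A^k}x)$. This is the multiparametric heat extension of~\cite{Sto26} at the times~$A^{-2ka_j}$. For a function or a measure~$g$, set
\begin{equation}
S_k(g)=A^{-\alpha k}\|\HH_kg\|_{L_q}.
\end{equation}

\begin{Th}\label{ThAnnihilator}
Let~$X\subset L_1(\R^d;\R^\ell)$ be a translation and dilation invariant linear space. Assume that for every~$v\in\R^\ell\setminus\{0\}$ there are~$\eps>0$ and a Lipschitz function~$w\colon\R^d\to\R^\ell$ such that
\begin{equation}\label{Annihilator}
\scalprod{v}{w(0)}\ne0,\qquad|w(x)|\lesssim(1+|x|)^{-\eps},\qquad\int\scalprod{f}{w}=0\quad\text{for all }f\in X.
\end{equation}
Then
\begin{equation}\label{Besov}
\sum_{k\in\Z}S_k(f)\lesssim\|f\|_{L_1},\qquad f\in X.
\end{equation}
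\end{Th}

The sum in~\eqref{Besov} dominates the norms of~$\I_\alpha f$ in~$L_q$ and~$\dot B_q^{0,1}$, and the bound for all~$\alpha$ implies the~$L_{q,1}$ bound. See Lemma~$2.10$, Remark~$2.12$, and the derivation of Corollary~$1.5$ in~\cite{Sto26}. If~$\W$ is closed in~$\Sw'$ and has no vectorial delta measures, the Hahn--Banach theorem provides~$w\in\Sw$ satisfying~\eqref{Annihilator}. So the argument below also gives a short proof of the main theorems of~\cite{Sto22} and~\cite{Sto26}.

As in those papers and in~\cite{ASW}, we pay for cancellations with the increments of~$\|\HH_kf\|_{L_1}$. The device of subtracting an annihilator from a kernel was used by Bousquet and Van Schaftingen in~\cite{BVS}.

By Young's inequality,~$S_{k-1}$ for an exponent~$q>2$ is controlled by~$S_k$ for the exponent~$2$. We therefore assume~$q\le2$ in the proof.

\subsection{Three lemmas}

Let~$B_k=\{y\mid|\Dil_{A^k}y|<1\}$.

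\begin{Le}\label{LePositive}
For a finite non-negative measure~$\mu$ and~$j\le N$,
\begin{equation}
S_N(\mu)\lesssim S_j(\mu)\qquad\text{and}\qquad\int\mu(z+B_j)^{q-1}\,d\mu(z)\lesssim S_j(\mu)^q.
\end{equation}
\end{Le}

\begin{proof}
Let~$\mathcal D_j$ be the grid of boxes with the sides~$2^{-\lfloor ja_i\log_2A\rfloor}$,~$i=1,\ldots,d$. Then~$S_j(\mu)^q$ is comparable to~$\sum_{R\in\mathcal D_j}\mu(R)^q$. Indeed, the lower bound holds because~$p$ is positive, and the upper bound is Young's inequality for sequences. The grid~$\mathcal D_N$ refines~$\mathcal D_j$, which gives the first claim. The set~$z+B_j$ meets a bounded number of boxes near~$z$, which gives the second.
\end{proof}

\begin{Le}\label{LeFlat}
For any~$g\in L_1(\R^d;\R^\ell)$,
\begin{equation}
S_j(|g|)\lesssim S_{j+1}(g)+\big(\|g\|_{L_1}-\|\HH_{j+1}g\|_{L_1}\big).
\end{equation}
\end{Le}

\begin{proof}
We have~$\HH_{j+1}|g|=|\HH_{j+1}g|+h$, where~$h\ge0$ and~$\int h=\|g\|_{L_1}-\|\HH_{j+1}g\|_{L_1}$. By the semigroup property,~$\HH_j=T\HH_{j+1}$ for a Gaussian convolution~$T$. It is a contraction on~$L_q$ and maps~$L_1$ to~$L_q$ with norm~$O(A^{\alpha j})$.
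\end{proof}

The values~$w(0)$ of the functions in~\eqref{Annihilator} span~$\R^\ell$. Taking linear combinations, we obtain a Lipschitz matrix function~$w$ such that~$w(0)$ is the identity,~$|w(x)|\lesssim(1+|x|)^{-\eps}$, and
\begin{equation}\label{Kill}
\int w\big(\Dil_t(y-z)\big)g(y)\,dy=0,\qquad t>0,\ z\in\R^d,
\end{equation}
for all~$g\in X$. By Fubini's theorem,~\eqref{Kill} also holds for~$g=\HH_Nf$ with~$f\in X$.

\begin{Le}\label{LeGain}
Let~$g\in L_1$ satisfy~\eqref{Kill} and let~$\delta=\eps(q-1)/q$. Then, uniformly in~$k\in\Z$ and~$L\geq1$,
\begin{equation}
\min_{k<j\le k+L}S_j(g)\lesssim L^{-\frac{q-1}{q}}\sum_{i\ge0}2^{-\delta i}S_{k-i}(|g|).
\end{equation}
\end{Le}

\begin{proof}
Let~$d\mu=|g|\,dx$ and set
\begin{equation*}
\kappa(y)=\min(|y|,|y|^{-\eps}),\qquad\kappa_j(z)=\int\kappa\big(\Dil_{A^j}(y-z)\big)\,d\mu(y).
\end{equation*}
By~\eqref{Kill}, for any~$x$ and~$z$,
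\begin{equation*}
\HH_0g(x)=\int\big(p(x-y)w(0)-p(x-z)w(y-z)\big)g(y)\,dy.
\end{equation*}
The kernel is~$O(|y-z|)$, and it is also~$O\big((1+|x-z|)^\eps(1+|y-z|)^{-\eps}\big)$. Thus~$|\HH_0g(x)|\lesssim(1+|x-z|)^\eps\kappa_0(z)$, and
\begin{equation*}
S_0(g)^q\le\iint|\HH_0g(x)|^{q-1}p(x-z)\,dx\,d\mu(z)\lesssim\int\kappa_0^{q-1}\,d\mu.
\end{equation*}
After a dilation,~$S_j(g)^q\lesssim\int\kappa_j^{q-1}d\mu$ for every~$j$. Since~$|\Dil_Ay|\ge2|y|$,
\begin{equation*}
\sum_{j>k}\kappa(\Dil_{A^j}y)\lesssim\min\big(1,|\Dil_{A^k}y|^{-\eps}\big)\lesssim\sum_{i\ge0}2^{-\eps i}\chi_{B_{k-i}}(y).
\end{equation*}
The function~$s\mapsto s^{q-1}$ is concave and subadditive. Therefore,
\begin{equation*}
\frac1L\sum_{j=k+1}^{k+L}S_j(g)^q\lesssim L^{1-q}\int\Big(\sum_{j>k}\kappa_j\Big)^{q-1}d\mu\lesssim L^{1-q}\sum_{i\ge0}2^{-\eps(q-1)i}\int\mu(z+B_{k-i})^{q-1}\,d\mu(z).
\end{equation*}
It remains to apply Lemma~\ref{LePositive} and take the~$q$-th root.
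\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem~\ref{ThAnnihilator}]
The numbers~$M_k=\|\HH_kf\|_{L_1}$ are non-decreasing and bounded by~$\|f\|_{L_1}$. Hence
\begin{equation}\label{Telescope}
\sum_{N\in\Z}(M_N-M_{N-r})\le r\|f\|_{L_1},\qquad r\geq 1.
\end{equation}
Let~$L\ge2$ be an integer to be chosen later. Fix~$N$ and put~$k=N-L$ and~$g=\HH_Nf$. If~$j<N$, then~$\HH_jf$ is a convolution of~$\HH_{j+1}g$ with a Gaussian of unit mass. Consequently,~$\|\HH_{j+1}g\|_{L_1}\ge M_j$ and~$S_{N-1}(f)\lesssim S_N(g)$. Lemma~\ref{LeFlat} gives
\begin{equation}\label{Flat}
S_j(|g|)\lesssim S_{j+1}(g)+M_N-M_j,\qquad j<N.
\end{equation}
Let~$j\in(k,N]$ minimize~$S_j(g)$. By Lemma~\ref{LePositive} and~\eqref{Flat},
\begin{equation*}
S_{N-1}(f)\lesssim S_N(|g|)\lesssim S_{j-1}(|g|)\lesssim S_j(g)+M_N-M_k.
\end{equation*}
We apply Lemma~\ref{LeGain}, then~\eqref{Flat} once more, and use that~$S_r(g)\le S_r(f)$ for all~$r$:
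\begin{equation}\label{Recursion}
S_{N-1}(f)\le CL^{-\frac{q-1}{q}}\sum_{i\ge0}2^{-\delta i}S_{N-L-i+1}(f)+C\sum_{i\ge0}2^{-\delta i}(M_N-M_{N-L-i}).
\end{equation}
The constant~$C$ does not depend on~$L$.

Let~$0<\eta\le\min(1/L,\delta/2)$. The sum~$\Sigma=\sum_N2^{-\eta|N|}S_{N-1}(f)$ is finite because~$S_N(f)\lesssim\|f\|_{L_1}$. A shift of the index by~$L+i-2$ changes the weight~$2^{-\eta|N|}$ by a factor of at most~$2^{1+\delta i/2}$. So~\eqref{Recursion} and~\eqref{Telescope} imply
\begin{equation*}
\Sigma\le C'L^{-\frac{q-1}{q}}\Sigma+C'L\|f\|_{L_1},
\end{equation*}
with~$C'$ independent of~$L$ and~$\eta$. We fix~$L$ so large that the first term is at most~$\Sigma/2$, and let~$\eta\to0$.
\end{proof}

\subsection{Semialgebraic constraints}

\begin{proof}[Proof of sufficiency in Theorem~\ref{ThConstraints}]
Fix~$v\in\Co^l\setminus\{0\}$. Let~$h(\xi)$ be the orthogonal projection of~$v$ onto~$\Omega(\xi)^\perp$. This is a semialgebraic function, and the set~$Z=\{h\ne0\}$ is dilation invariant.

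We claim that~$Z$ cannot be covered by finitely many affine hyperplanes. Otherwise, by analyticity, each orbit in~$Z$ would lie in one of them, and that hyperplane would pass through the origin. This contradicts~\eqref{Cancel}.

A semialgebraic set is a finite union of images of open cubes under real analytic maps, see Proposition~$2.9.10$ in~\cite{BCR}. We apply this to the graph of~$h$ over~$Z$. We obtain an analytic map~$\gamma\colon(0,1)^r\to Z$ such that~$h\circ\gamma$ is analytic and the image of~$\gamma$ lies in no affine hyperplane.

Fix a point~$s_0$ of the cube. For each unit vector~$x$, some derivative of positive order of~$\scalprod{x}{\gamma}$ does not vanish at~$s_0$. By compactness, the order is bounded, and the derivative is bounded away from zero on a neighborhood of~$s_0$, uniformly in~$x$. Take a non-zero smooth~$\chi\ge0$ supported in this neighborhood and set
\begin{equation*}
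w(x)=\int e^{2\pi i\scalprod{x}{\gamma(s)}}h(\gamma(s))\chi(s)\,ds.
\end{equation*}
This function is Lipschitz. By the van der Corput lemma (\cite{Stein}, Chapter~VIII, Proposition~$5$),~$|w(x)|\lesssim(1+|x|)^{-\eps}$ for some~$\eps>0$. Moreover, for~$f\in W_1^\Omega$,
\begin{equation*}
\scalprod{v}{w(0)}=\int|h\circ\gamma|^2\chi>0,\qquad\int\scalprod{f}{w}=\int\scalprod{\hat f\circ\gamma}{h\circ\gamma}\chi=0.
\end{equation*}
We identify~$\Co^l$ with~$\R^{2l}$ and apply Theorem~\ref{ThAnnihilator}.
\end{proof}

\section{Obstructions}\label{S3}

By mollification and truncation, each of~\eqref{HLSP},~\eqref{Second}, and~\eqref{QP} extends from~$C_0^\infty$ to those~$u\in L_1$ for which~$P(D)u$ is a finite charge. We use this without further comment. We also fix a real even~$\beta\in C_0^\infty$ that equals one near the origin, and define~$h_n$ by
\begin{equation}\label{hn}
\hat h_n(\xi)=\beta(\Dil_{1/n}\xi)-\beta(\Dil_n\xi).
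\end{equation}
These functions are real and bounded in~$L_1$, and~$\hat h_n\to1$ outside the origin.

\subsection{Atoms}

\begin{Le}\label{LeAtom}
Let~$\Phi\neq0$ be smooth outside the origin and homogeneous of order~$-\alpha$. Let~$\nu\ne0$ be a finite linear combination of delta measures. Then the functions~$\Phi(D)[\nu*h_n]$ are unbounded in~$L_q$.
\end{Le}

\begin{proof}
They converge in~$\Sw'$ to~$K*\nu$, where~$\hat K=\Phi$. Outside the origin, the kernel~$K$ is smooth and homogeneous of order~$\alpha-d=-d/q$. It does not vanish identically there, since~$\Phi$ is not a polynomial. Thus~$|K|^q$ is not summable near the origin, and~$K*\nu$ does not belong to~$L_q$ near an atom of~$\nu$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThConstraints}]
Assume~$v\ne0$ belongs to~$\Omega(\xi)$ for all~$\xi$ outside the hyperplanes~$e_1^\perp,\ldots,e_r^\perp$. Define~$\nu$ by
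\begin{equation}\label{nu}
\hat\nu(\xi)=\prod_{j=1}^r\big(1-e^{2\pi i\scalprod{e_j}{\xi}}\big)^N,\qquad N\geq1.
\end{equation}
Then~$v\otimes(\nu*h_n)\in W_1^\Omega$, and Lemma~\ref{LeAtom} disproves~\eqref{HLS}.
\end{proof}

\begin{Le}\label{LeDivision}
Let~$\Phi$ be as in Lemma~\ref{LeAtom} and let the zeros of a polynomial~$P_0$ lie in finitely many hyperplanes through the origin. Then the inequality~$\|\Phi(D)P_0(D)u\|_{L_q}\lesssim\|P_0(D)u\|_{L_1}$ is false.
\end{Le}

\begin{proof}
Let the hyperplanes be~$e_j^\perp$. By the H\"ormander--\L ojasiewicz inequality, there is an exponent~$b$ such that~$|P_0(\xi)|\gtrsim\prod_j|\scalprod{e_j}{\xi}|^b$ on each bounded set. If~$N$ in~\eqref{nu} is large, then~$\hat u_n=\hat\nu\hat h_n/P_0$ is a compactly supported function of class~$C^{d+1}$. Thus~$u_n\in L_1$ and~$P_0(D)u_n=\nu*h_n$. We apply Lemma~\ref{LeAtom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorScalar}]
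In the exceptional case,~\eqref{HLSP} fails by Lemma~\ref{LeDivision}. Otherwise, set~$\Omega(\xi)=\Co P(\xi)$ and fix~$v\ne0$. If~$P$ is not of the form~$vP_0$, then~$v\notin\Omega(\xi)$ on a non-empty open set. If~$P=vP_0$, then~$v\notin\Omega(\xi)$ at the zeros of~$P_0$. So~\eqref{Cancel} holds and Theorem~\ref{ThConstraints} applies.
\end{proof}

\subsection{Wave packets}

Assume~\eqref{QP} holds on~$\R^d$ and let~$T$ be an invertible affine map of the frequency space. A change of variables gives
\begin{equation}\label{Affine}
|\det T|^{1-\frac1q}\|(Q\circ T)(D)u\|_{L_q}\lesssim\|(P\circ T)(D)u\|_{L_1},
\end{equation}
uniformly in~$T$. The following is a form of Knapp's example.

\begin{Le}\label{LeKnapp}
If~\eqref{QP} holds, then~$|E|^{1-1/q}\sup_E|Q|\lesssim\sup_E|P|$ for all ellipsoids~$E\subset\R^d$.
\end{Le}

\begin{proof}
Let~$T$ map the unit ball onto~$E$ and fix~$u\ne0$ in~\eqref{Affine}. On polynomials~$R$ of bounded degree, the norms~$\|R(D)u\|_{L_q}$,~$\|R(D)u\|_{L_1}$, and~$\sup_{|\xi|\le1}|R(\xi)|$ are equivalent.
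\end{proof}

\subsection{Waves that focus twice}

The first example is an astigmatic Gaussian beam. It focuses in one variable at time~$0$ and in another at time~$1$.

\begin{Le}\label{LeBeam}
Let~$n\ge2$,~$1<q<2$, and~$\epsilon_j=\pm1$. The inequality~$\|u\|_{L_q}\lesssim\|\mathcal Lu\|_{L_1}$ is false for the operator~$\mathcal L=i\partial_t+\Delta_y$ on~$\R^{1+n}$ and for the operator~$\mathcal L=4\partial_t\partial_s+\sum_1^n\epsilon_j\partial_{y_j}^2$ on~$\R^{2+n}$.
\end{Le}

\begin{proof}
In the first case, put all~$\epsilon_j=1$. For a small~$h>0$, let
\begin{equation*}
z_1=h+i\epsilon_1t,\qquad z_2=h+i\epsilon_2(t-1),\qquad z_j=1+i\epsilon_jt\quad\text{for }j>2.
\end{equation*}
The function~$G_\sigma=\prod_jz_j^{-1/2}e^{-\sigma y_j^2/z_j}$ is annihilated by~$4i\sigma\partial_t+\sum\epsilon_j\partial_{y_j}^2$. In the first case we take~$U=G_{1/4}$. In the second case we take
\begin{equation*}
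U=\frac1{\Gamma(M)}\int_0^\infty\sigma^{M-1}e^{-\sigma+i\sigma s}G_\sigma\,d\sigma=\Big(\prod_jz_j^{-\frac12}\Big)\Big(1-is+\sum_j\frac{y_j^2}{z_j}\Big)^{-M},\qquad M=n+2.
\end{equation*}
In both cases~$\mathcal LU=0$. We integrate in~$s$ first, if this variable is present, and rescale the~$y_j$. This gives, for fixed~$t$ and~$r\ge1$,
\begin{equation*}
\|U(t,\cdot)\|_{L_r}=c_r\prod_j|z_j|^{\frac1r-\frac12}(\re z_j)^{-\frac1{2r}}.
\end{equation*}
The same formula, with another constant, holds for~$\partial_sU$.

Let~$u=\chi_{[0,1]}(t)U$. Then~$\mathcal Lu$ is a charge carried by the hyperplanes~$t=0$ and~$t=1$, with the density~$\pm iU$ or~$\pm4\partial_sU$. Its variation is~$O(h^{-1/2})$. The times~$t\in[1/4,3/4]$ give~$\|u\|_{L_q}\gtrsim h^{-1/q}$. We let~$h\to0$.
\end{proof}

The second example comes from \'Asgeirsson's mean value theorem~\cite{Asg}.

\begin{Le}\label{LeUltra}
The inequality~$\|u\|_{L_2}\lesssim\|(\Delta_x-\Delta_y)u\|_{L_1}$ is false on~$\R^2\times\R^2$.
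\end{Le}

\begin{proof}
The function~$J_0(|\xi|)-J_0(|\eta|)$, where~$J_0$ is the Bessel function, is the Fourier transform of a finite charge carried by two circles. Since~$J_0(r)$ is an entire function of~$r^2$, the quotient
\begin{equation*}
F(\xi,\eta)=\frac{J_0(|\xi|)-J_0(|\eta|)}{|\xi|^2-|\eta|^2}
\end{equation*}
is smooth. The inequality, applied to~$\hat u=F\hat h_n$, would imply~$F\in L_2$. However,
\begin{equation*}
\int|F|^2\gtrsim\int_1^\infty\int_{r+1}^{r+2}|J_0(r)-J_0(s)|^2\,ds\,dr=\infty,
\end{equation*}
because~$J_0(r)=\sqrt{2/(\pi r)}\cos(r-\pi/4)+O(r^{-3/2})$.
\end{proof}

\section{The estimate near the characteristic set}\label{S4}

We write~$x=(t,y)$ and~$\xi=(\tau,\eta)$ with~$y,\eta\in\R^{d-1}$. The characteristic set will be a graph~$\tau=\varphi(\eta)$ over a cone~$\Gamma$, with~$n$ non-vanishing curvatures. There are two settings.
\begin{enumerate}
\item[(I)] $d=2$,~$a_1<a_2$,~$n=1$, and~$q=3$. The cone~$\Gamma$ is a half-line and~$\varphi(\eta)=c|\eta|^{a_1/a_2}$ with~$c\in\R\setminus\{0\}$.
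\item[(II)] $d\in\{3,4\}$,~$a=(1,\ldots,1)$,~$n=d-2$, and~$q=d/(d-2)$. The cone~$\Gamma$ consists of the points~$\eta=\lambda(1,\theta)$, where~$\lambda>0$ and~$\theta$ lies in a ball in~$\R^n$. Here~$\varphi(\eta)=\lambda\varphi_0(\theta)$, where~$\varphi_0$ is real and smooth and has a definite Hessian on the closed ball.
\end{enumerate}
Let~$b\colon\Gamma\to\Co^l$ be smooth and homogeneous of order~$a_1-\alpha$. In setting~(II), we assume that~$b$ is real and that~$b(1,\cdot)$ is compactly supported in the open ball. Let~$b_k(\eta)=\psi(2^{-ka_2}|\eta_1|)b(\eta)$, where~$\psi\in C_0^\infty(0,\infty)$ is a real function whose dilates form a partition of unity. We extend~$b_k$ by zero outside~$\Gamma$. A dot denotes the bilinear product on~$\Co^l$.

\begin{St}\label{StMain}
Let~$f\in\Sw(\R^d;\Co^l)$, and let~$f$ be real in setting~\textup{(II)}. Assume
\begin{equation}\label{Vanish}
b(\eta)\cdot\hat f(\varphi(\eta),\eta)=0,\qquad\eta\in\Gamma.
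\end{equation}
Define~$U_k$ by~$2\pi i(\tau-\varphi(\eta))\hat U_k=b_k\cdot\hat f$, with~$\hat U_k$ smooth. Then~$\|\sum_kU_k\|_{L_q}\lesssim\|f\|_{L_1}$, uniformly over finite sums.
\end{St}

\subsection{A kernel bound}

Consider the matrix kernels
\begin{equation}
N_k(t,y)=\int e^{2\pi i(t\varphi(\eta)+\scalprod{y}{\eta})}\,b_k(\eta)\otimes\overline{b_k(\eta)}\,d\eta.
\end{equation}
By homogeneity,~$N_k=2^{k\gamma}N_0\circ\Dil_{2^k}$, where~$\gamma=a_1+d-2\alpha$.

In setting~(I), put~$\tilde N_k=N_k$. In setting~(II), let~$\sigma=\pm1$ be the sign of the Hessian of~$-\varphi_0$. Choose~$\omega\in\Co$ such that
\begin{equation}\label{Omega}
\re\omega=1\qquad\text{and}\qquad\re\big(\omega e^{i\pi\sigma n/4}\big)=0,
\end{equation}
that is,~$\omega=1+i\sigma$ for~$n=1$ and~$\omega=1$ for~$n=2$. Put~$\tilde N_k=\re(\omega N_k)$, entrywise.

\begin{Le}\label{LeKernel}
Let~$\Theta(t,y)=|t|^{n/2}|\tilde N_0(t,y)|$. Then~$\sum_{k\in\Z}\Theta(\Dil_{2^k}x)\lesssim1$ for all~$x=(t,y)$ with~$t<0$.
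\end{Le}

\begin{proof}
The kernel~$N_0$ is bounded, so the terms with~$2^{ka_1}|t|\le1$ form a convergent geometric series. It remains to study~$\Theta$ for~$t\le-1$.

In setting~(I),~$\Theta\lesssim1$ by the van der Corput lemma. Since~$\varphi'$ does not vanish, there is a compact set~$J\subset\R\setminus\{0\}$ such that~$|t\varphi'+y|\gtrsim|t|$ on the support of~$b_0$ whenever~$y/t\notin J$. For such points, integration by parts gives~$\Theta\lesssim|t|^{-1/2}$. The dilation~$\Dil_{2^k}$ multiplies~$y/t$ by~$2^{k(a_2-a_1)}$, so this ratio belongs to~$J$ for a bounded number of indices~$k$. The lemma follows in this setting.

In setting~(II), the dilations preserve directions, and we need the cancellation~\eqref{Omega}. We have
\begin{equation*}
N_0(x)=\iint e^{2\pi i\lambda\phi_x(\theta)}B(\theta)\,d\theta\,\psi(\lambda)^2\lambda^{n-2}\,d\lambda,\qquad\phi_x(\theta)=t\varphi_0(\theta)+\scalprod{y}{(1,\theta)},
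\end{equation*}
where the matrix~$B(\theta)=b(1,\theta)\otimes b(1,\theta)$ is real. The phase~$\phi_x$ has at most one critical point~$\theta_x$ in the ball. Let
\begin{equation*}
\Lambda(x)=\phi_x(\theta_x),\qquad C(x)=B(\theta_x)|\det\nabla^2\varphi_0(\theta_x)|^{-\frac12},
\end{equation*}
and set both to zero if there is no critical point. The matrix~$C$ is real and bounded, and~$\Lambda$ is real and homogeneous of order one. The stationary phase formula in~$\theta$ (Theorems~$7.7.1$ and~$7.7.5$ in~\cite{Hor}) gives, uniformly in~$y$,
\begin{equation*}
N_0(x)=e^{i\pi\sigma n/4}|t|^{-\frac n2}C(x)\Psi(\Lambda(x))+O(|t|^{-\frac n2-1}),\qquad\Psi(r)=\int e^{2\pi i\lambda r}\psi(\lambda)^2\lambda^{\frac n2-2}\,d\lambda.
\end{equation*}
By~\eqref{Omega}, only~$\im\Psi$ contributes to the main term of~$\tilde N_0$. This is a Schwartz function that vanishes at the origin. Therefore,
\begin{equation*}
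\Theta(x)\lesssim\min\big(|\Lambda(x)|,|\Lambda(x)|^{-1}\big)+|t|^{-1},\qquad t\le-1.
\end{equation*}
Both terms have bounded sums over the dyadic dilates of~$x$ in this region.
\end{proof}

\subsection{The past and the future}

\begin{proof}[Proof of Proposition~\ref{StMain}]
Let~$\mathcal F_y$ be the Fourier transform in~$y$. By~\eqref{Vanish}, the function~$U_k$ has two Duhamel representations:
\begin{equation}\label{Duhamel}
\begin{aligned}
\mathcal F_yU_k(t,\eta)&=\int_{-\infty}^te^{2\pi i(t-s)\varphi(\eta)}\,b_k(\eta)\cdot\mathcal F_yf(s,\eta)\,ds\\
&=-\int_t^{\infty}e^{2\pi i(t-s')\varphi(\eta)}\,b_k(\eta)\cdot\mathcal F_yf(s',\eta)\,ds'.
\end{aligned}
\end{equation}
We multiply the second by the conjugate of the first and integrate in~$\eta$. With~$x=(s,y)$ and~$x'=(s',y')$, we get
\begin{equation*}
\|U_k(t,\cdot)\|_{L_2}^2=-\iint_{s<t<s'}f(x')\cdot N_k(x-x')\overline{f(x)}\,dx\,dx'.
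\end{equation*}
In setting~(II), we multiply this identity by~$\omega$ and take the real part. The left hand side does not change, and~$f$ is real. So, in both settings,
\begin{equation}\label{Energy}
\|U_k(t,\cdot)\|_{L_2}^2\le\iint_{s<t<s'}|\tilde N_k(x-x')|\,|f(x)|\,|f(x')|\,dx\,dx'.
\end{equation}

Let~$V_k(t)=\big(\sum_{j\le k}\|U_j(t,\cdot)\|_{L_\infty}\big)^{q-2}$. We claim that
\begin{equation}\label{Sup}
\int_s^{s'}V_k(t)\,dt\lesssim2^{-k\gamma}\big(2^{ka_1}(s'-s)\big)^{\frac n2}\|f\|_{L_1}^{q-2}.
\end{equation}
If~$d=4$, then~$q=n=2$,~$\gamma=1$, and~$V_k=1$, so the claim is trivial. Otherwise,~$q=3$,~$n=1$,~$\alpha=2d/3$, and~$\gamma=a_1-d/3$. The van der Corput lemma (in~$\eta$ or in~$\theta$), homogeneity, and~\eqref{Duhamel} give
\begin{equation*}
\|U_j(t,\cdot)\|_{L_\infty}\lesssim2^{j(\frac d3-\frac{a_1}2)}\int_\R|t-r|^{-\frac12}\|f(r,\cdot)\|_{L_1}\,dr.
\end{equation*}
The exponent~$d/3-a_1/2$ is positive because~$a_1\le1$. We sum over~$j\le k$ and use that~$\int_s^{s'}|t-r|^{-1/2}dt\lesssim(s'-s)^{1/2}$ for every~$r$. This proves~\eqref{Sup}.

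The functions~$U_k$ have lacunary spectra in the variable~$\eta_1$. We use the Littlewood--Paley inequality and the elementary bound~$(\sum c_k)^{q/2}\le\frac q2\sum_kc_k(\sum_{j\le k}c_j)^{q/2-1}$ for~$c_k\ge0$:
\begin{equation*}
\Big\|\sum_kU_k\Big\|_{L_q}^q\lesssim\int\Big(\sum_k|U_k|^2\Big)^{\frac q2}\lesssim\sum_k\int_\R\|U_k(t,\cdot)\|_{L_2}^2V_k(t)\,dt.
\end{equation*}
By~\eqref{Energy} and~\eqref{Sup}, the right hand side is bounded by a constant times
\begin{equation*}
\|f\|_{L_1}^{q-2}\iint_{s<s'}\sum_k\Theta\big(\Dil_{2^k}(x-x')\big)|f(x)|\,|f(x')|\,dx\,dx'.
\end{equation*}
Lemma~\ref{LeKernel} completes the proof.
\end{proof}

\section{End of the proofs}\label{S5}

\subsection{Gluing}

Let~$Q$ be smooth outside the origin and homogeneous of order~$m-\alpha$. We call a point~$\xi\ne0$ \emph{regular} if~$Q=c\cdot P$ in a dilation invariant neighborhood of~$\xi$, with a smooth homogeneous vector function~$c$. In particular,~$\xi$ is regular if~$P(\xi)\ne0$.

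In settings~(I) and~(II), we call~$\xi$ \emph{dispersive} if it lies on a graph~$\tau=\varphi(\eta)$ as above and
\begin{equation}\label{Disp}
(\tau-\varphi(\eta))Q=c\cdot P
\end{equation}
in such a neighborhood, again with a smooth homogeneous~$c$. In setting~(II), we allow a rotation of the coordinates and require~$P$ and~$c$ to be real.

\begin{St}\label{StGlue}
Assume~\eqref{HLSP} holds and each~$\xi\ne0$ is regular or dispersive. Then~\eqref{QP} holds.
\end{St}

\begin{proof}
Replacing~$u$ with~$u*h_n$, see~\eqref{hn}, we may assume that~$\hat u$ is compactly supported outside the origin. Let~$f=P(D)u$. In setting~(II), the operator~$i^mP(D)$ has real coefficients. So we may assume that~$u$ is real, and then~$i^mf$ is real.

Take a finite smooth partition of unity on~$\R^d\setminus\{0\}$ that is homogeneous of order zero and subordinate to sufficiently small neighborhoods as above. Let~$\chi$ be one of its elements. Recall that smooth multipliers homogeneous of order zero are bounded on~$L_q$, see~\cite{FR}. Hence, by~\eqref{HLSP},
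\begin{equation}\label{Smooth}
\|r(D)\cdot f\|_{L_q}\lesssim\|f\|_{L_1}
\end{equation}
for any~$r$ that is smooth outside the origin and homogeneous of order~$-\alpha$. Near a regular point,~$\chi Q\hat u=\chi c\cdot\hat f$, and~\eqref{Smooth} applies.

Near a dispersive point, let~$b(\eta)=c(\varphi(\eta),\eta)$. In setting~(II), we multiply~$b$ by a real cut-off in~$\theta$ that equals one near the support of~$\chi$. Condition~\eqref{Vanish} follows from~\eqref{Disp}, and
\begin{equation*}
\chi Q\hat u=\chi\,\frac{c-b}{\tau-\varphi(\eta)}\cdot\hat f+2\pi i\chi\sum_k\hat U_k,
\end{equation*}
where only finitely many indices~$k$ contribute. The first term is covered by~\eqref{Smooth} and the second by Proposition~\ref{StMain}.
\end{proof}

\subsection{Proofs of the main results}\label{sProofs}

\begin{proof}[Proof of Theorem~\ref{ThSingle}]
Assume the conditions hold. Near a zero~$\xi$, rotate the coordinates so that~$\xi$ lies on the positive~$\eta_1$-axis and~$\nabla P(\xi)$ on the~$\tau$-axis. This is possible by Euler's identity. Then~$P$ equals~$\tau-\varphi(\eta)$ times a real non-vanishing smooth function, with~$\varphi$ as in~(II). So~$\xi$ is dispersive for each monomial~$Q$ of degree~$m-2$. The zero set is curved, hence is not covered by finitely many hyperplanes. We apply Corollary~\ref{CorScalar} and Proposition~\ref{StGlue}.

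Conversely, assume~\eqref{Second}. If~$P$ were elliptic, Lemma~\ref{LeDivision} with~$\Phi=\xi_1^{m-2}/P$ would give a contradiction. Let~$\xi$ be a zero of unit length. Suppose~$\nabla P(\xi)=0$. Consider the ellipsoid centered at~$\xi$ with the semi-axis~$\xi/2$ and all other semi-axes of length~$\delta$. Lemma~\ref{LeKnapp} gives~$\delta^{2(d-1)/d}\lesssim\delta^2$, which is false for small~$\delta$. Thus~$\nabla P(\xi)\ne0$.

In the rotated coordinates, write~$\eta=(\eta_1,\eta')$ and~$T(\tau,\eta_1,\eta')=(\delta^2\tau,\eta_1,\delta\eta')$. Then~$|\det T|^{1-1/q}=\delta^2$, and
\begin{equation*}
\delta^{-2}P\circ T\longrightarrow\eta_1^{m-2}P_0\quad\text{as }\delta\to0,\qquad P_0=c\tau\eta_1+H(\eta'),\quad c\ne0.
\end{equation*}
Here~$2H$ is the restricted Hessian from the definition of a convex zero. By~\eqref{Affine} with~$Q=\eta_1^{m-2}$,
\begin{equation}\label{Limit}
\|g\|_{L_q}\lesssim\|P_0(D)g\|_{L_1}
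\end{equation}
whenever~$g=\partial_{y_1}^{m-2}u$ with~$u\in C_0^\infty$. A finite difference of order~$m-2$ in~$y_1$ of a test function has this form. Taking a large step, so that the translates have disjoint supports, we obtain~\eqref{Limit} for all~$g\in C_0^\infty$.

If~$H$ is degenerate, then~$P_0$ is bounded on ellipsoids of arbitrarily large volume, which contradicts Lemma~\ref{LeKnapp}. So~$H$ is non-degenerate. After a linear change of variables, Lemma~\ref{LeBeam} excludes~$d\ge5$, where~$q<2$. Lemma~\ref{LeUltra} excludes indefinite~$H$ for~$d=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSpace}]
The necessity of the second condition, and of the first half of the first one, is proved as above. Suppose~$P(\xi+s\zeta)=O(s^3)$. Complete~$\xi,\zeta$ to a basis with a vector~$\zeta'$. Consider the ellipsoid centered at~$\xi$ with the conjugate semi-axes~$\xi/2$,~$\delta\zeta$, and~$\delta^3\zeta'$. On it,~$P=O(\delta^3)$ by homogeneity. Lemma~\ref{LeKnapp} gives the false bound~$\delta^{8/3}\lesssim\delta^3$.

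Now assume both conditions. Let~$\xi$ be a common zero with, say,~$\nabla P_1(\xi)\ne0$. Rotate the coordinates as in the previous proof and let~$p_j(\tau,\theta)=P_j(\tau,1,\theta)$. If~$\partial_\theta^2p_1(0)\ne0$, put~$\tilde p=p_1$. Otherwise, some~$p_j(0,\theta)$ vanishes at~$\theta=0$ to order~$r\in\{1,2\}$, and we put~$\tilde p=p_1+\eps\theta^{2-r}p_j$ with a small~$\eps>0$. In both cases,
\begin{equation*}
\partial_\tau\tilde p(0)\ne0,\qquad\partial_\theta\tilde p(0)=0,\qquad\partial_\theta^2\tilde p(0)\ne0.
\end{equation*}
Thus~$\tilde p$ equals~$\tau-\varphi_0(\theta)$ times a non-vanishing function, and~$\varphi_0''(0)\ne0$. By homogeneity,~$\xi$ is dispersive for each monomial~$Q$ of degree~$m-2$.

If the~$P_j$ are multiples of one polynomial, it has a zero by the second condition, and its zero set is curved by the first. So~\eqref{HLSP} holds in all cases by Corollary~\ref{CorScalar}. We apply Proposition~\ref{StGlue}.
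\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThPlane}]
Near the orbit of~$\xi$, we use the coordinates~$(t,s)\mapsto\Dil_t(\xi+s\zeta)$, where~$\zeta$ is normal to the orbit. A homogeneous polynomial becomes a power of~$t$ times a polynomial in~$s$. Its order of vanishing at~$\xi$ is the multiplicity of the root~$s=0$.

Let~$e=\ord_\xi P-\ord_\xi Q$. We apply Lemma~\ref{LeKnapp} to an ellipse centered at~$\xi$ with the normal semi-axis~$\delta$. The tangential semi-axis is~$\sqrt\delta$ if~$\xi$ is curved, and a small constant otherwise. In both cases,~$\sup|s|$ over the ellipse is comparable to~$\delta$. We obtain~$e\le\frac32(1-\frac1q)$ and~$e\le1-\frac1q$, respectively. Since~$e$ is an integer, this is the first condition.

Suppose the first condition holds and the second fails. Then the~$P_j$ are multiples of one polynomial~$P_0$ whose zeros lie on finitely many lines, and~$Q/P_0$ is smooth outside the origin. Lemma~\ref{LeDivision} disproves~\eqref{QP}.

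Assume both conditions. Corollary~\ref{CorScalar} gives~\eqref{HLSP} for all exponents. The points with~$e\le0$ are regular. If there are no other points, Proposition~\ref{StGlue} applies directly. Otherwise,~$q\ge3$ and we may assume~$a_1<a_2$. Let~$\tilde Q=\rho^{\alpha-4/3}Q$. The orbit of a curved point is a graph as in~(I), so the points with~$e=1$ are dispersive for~$\tilde Q$. Proposition~\ref{StGlue} gives~$\|\tilde Q(D)u\|_{L_3}\lesssim\|P(D)u\|_{L_1}$. If~$q>3$, it remains to use that~$\I_{\alpha-4/3}$ maps~$L_3$ to~$L_q$, see Theorem~$1.2$ in~\cite{Sto26}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorSchr}]
The case~$n=1$ is Theorem~\ref{ThPlane} with~$Q=1$ and~$q=3$. The case~$n\ge3$ is Lemma~\ref{LeBeam}. Let~$n=2$ and~$\mathcal L=i\partial_t+\Delta$. The operator~$\mathcal L^2$ has a bounded fundamental solution~$E$, namely a multiple of~$t\chi_{t>0}$ times the kernel of~$e^{it\Delta}$. Therefore,
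\begin{equation*}
\|u\|_{L_2}^2=\scalprod{E*\mathcal Lu}{\mathcal Lu}\le\|E\|_{L_\infty}\|\mathcal Lu\|_{L_1}^2.\qedhere
\end{equation*}
\end{proof}

The same line works for~$\Box$ on~$\R^4$, where~$E$ is a multiple of the characteristic function of the forward light cone.

\subsection{Reflection and possible further development}

\paragraph{The role of the signature.} For an indefinite Hessian in dimension four, the factor~$e^{i\pi\sigma n/4}$ in the stationary phase formula is replaced with~$1$, and~\eqref{Omega} has no solution. Lemma~\ref{LeUltra} shows that this is not a defect of the method. The wave and the ultrahyperbolic operators on~$\R^4$ both pass the test of Lemma~\ref{LeKnapp} and both satisfy~\eqref{HLSP}, but only the first satisfies~\eqref{Second}.

\paragraph{What remains open.} Theorem~\ref{ThConstraints} gives a sufficient condition for the bound~$\|\I_\alpha[A(D)u]\|_{L_q}\lesssim\|A(D)u\|_{L_1}$ for every homogeneous matrix operator. We have proved its necessity only for scalar~$u$. For vectorial~$u$, the range of~$A(D)$ may also impose conditions on the derivatives of~$\hat f$ along the characteristic set, and the space~$W_1^\Omega$ ignores them. We also do not describe~\eqref{Basic} for vectorial~$u$, for systems in dimensions~$d\ge4$, or for~$j\ge3$. Lemma~\ref{LeBeam} suggests that for exponents below~$2$ the answer depends on the ability of waves to focus twice.

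\end{document}
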